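\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Contractive projections on operator algebras]{Contractive projections on operator algebras: the Jordan structure of the range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the range of a unital contractive projection $P$ on a possibly nonselfadjoint operator algebra, or Jordan operator algebra, is always a Jordan algebra in the product $P(x\circ y)$. Conversely, every finite dimensional unital Jordan algebra is such a range. This includes the exceptional Albert algebra, which the Effros--St{\o}rmer theorem excludes in the selfadjoint case. Both results rest on algebraic identities which all unital contractive projections on operator algebras satisfy, and which characterize these projections up to renorming when the range is isomorphic to a Hilbert space.
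\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a complex Hilbert space. A closed subspace $A$ of $B(H)$ is an \emph{operator algebra} if it is closed under products, and a \emph{Jordan operator algebra} if it is closed under $a\circ b=\frac12(ab+ba)$. Selfadjointness is not assumed. A \emph{projection} on $A$ is an idempotent linear map $P:A\to A$. Its range need not be a subalgebra, but it carries the \emph{$P$-product}
\[
x\bullet y=P(x\circ y),\qquad x,y\in P(A).
\]
Effros and St{\o}rmer \cite{ES} proved that if $A$ is selfadjoint and $P$ is unital and contractive, then $P(A)$ with this product is isometrically a selfadjoint Jordan operator algebra. Their theorem has two parts: the $P$-product satisfies the Jordan identity, and the resulting Jordan algebra can be represented by operators. It stands between the theorem of Choi and Effros on completely positive projections \cite{CE} and the work of Friedman and Russo, Kaup, and Stach\'o on general contractive projections \cite{FR,Kaup,St}.

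The wish to extend these theorems to nonselfadjoint algebras was the stated motivation for the theory of Jordan operator algebras begun by Blecher and Wang \cite{BW}. For \emph{completely} contractive projections the extension is known: the range is again a (Jordan) operator algebra \cite{BLM,BNp,BNj}. The proofs extend $P$ to a $C^*$-algebra, a step which is not available for merely contractive maps. Moreover the conditional expectation formula on which \cite{ES} depends fails for such maps, even on commutative algebras (see the introduction of \cite{BNjp}). Blecher and Neal \cite{BNjp} obtained results for contractive projections under additional hypotheses, for example that the kernel, or a part of it, is generated by its real positive elements. Whether the range is a Jordan operator algebra in general is one of the main questions considered in Blecher's survey \cite{Bs}. To our knowledge it has remained open, as has the weaker question of whether the Jordan identity holds.

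Here we answer both questions. The first part of the Effros--St{\o}rmer theorem holds with no additional hypothesis: \emph{the range of a unital contractive projection on a Jordan operator algebra is always a Jordan algebra}. The second part fails completely: \emph{every finite dimensional unital Jordan algebra is the range of a unital contractive projection on an associative operator algebra}. In particular the range may be the Albert algebra, which is not even a homomorphic image of a Jordan operator algebra.

\subsection{Structure of the paper}
The rest of this section collects notation and the known facts that we use. In Section 2 we prove that the range is a Jordan algebra (Theorem \ref{main1}), for all real positive contractive projections on approximately unital algebras. The main step is a substitute for the conditional expectation formula. For associative $A$ it gives in particular
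\begin{equation}\label{power}
\begin{gathered}
P(ax^n)=P(aP(x^n)),\qquad P(x^na)=P(P(x^n)a),\\
a\in A,\quad x\in P(A),\quad n=2,3 .
\end{gathered}
\end{equation}
We call \eqref{power} the \emph{power identities}. The argument is holomorphic. The use of holomorphy for contractive projections goes back to Stach\'o \cite{St} and Kaup \cite{Kaup}, and it was applied to isometries of Jordan operator algebras by Arazy and Solel \cite{AS}.

Section 3 draws consequences of the power identities for associative $A$. The range is an operator algebra in the Choi--Effros product as soon as $P$ is $2$-contractive or $A$ is commutative. It is a Jordan operator algebra whenever the conditional expectation formula does hold (Theorem \ref{special}).

In Section 4 we prove that the power identities are the only obstruction to contractivity, for a class of ranges which includes all spaces isomorphic to a Hilbert space. That is, a bounded unital projection with such a range is contractive for some equivalent operator algebra norm if and only if it satisfies \eqref{power} (Theorem \ref{main2}). In Section 5 we construct a solution of \eqref{power} from any unital Jordan algebra, and deduce the realization theorem stated above (Theorem \ref{main3}).

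\subsection{Notation and general facts}\label{facts}
Scalars are complex. A (Jordan) operator algebra is \emph{unital} if it has an identity of norm $1$, which we may take to be the identity operator. It is \emph{approximately unital} if it has a contractive approximate identity for the Jordan product. An element $a$ is \emph{real positive} if $\re a=\frac12(a+a^*)\ge0$, and a linear map is real positive if it preserves this property. We refer to \cite{BLM,BW} for background.

A Jordan operator algebra is closed under the triple product
\begin{equation}\label{triple}
\{a,b,c\}=\tfrac12(abc+cba)=(a\circ b)\circ c+a\circ(b\circ c)-b\circ(a\circ c).
\end{equation}
For any commutative product $\bullet$ we define $\{x,y,w\}_\bullet$ by the right side of \eqref{triple}, and we put $L_xw=x\bullet w$ and $U_xw=\{x,w,x\}_\bullet$. The \emph{Jordan identity} says that $L_x$ commutes with $L_{x\bullet x}$. In a unital Jordan algebra, powers of an element $x$ are unambiguous, their multiplication operators commute, and
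\begin{equation}\label{UU}
U_{p(x)}U_{q(x)}=U_{(pq)(x)}
\end{equation}
for all polynomials $p,q$. These facts follow from the Shirshov--Cohn theorem that a Jordan algebra on two generators (and $1$) embeds in an associative algebra \cite[Section 2.4]{HS}. We also use the following.

\begin{itemize}
\item[(F1)] A unital linear map between unital Jordan operator algebras is contractive if and only if it is real positive \cite[Lemma 2.1 and Corollary 2.2]{BNjp}.
\item[(F2)] A real positive contractive projection on an approximately unital Jordan operator algebra extends to a unital contractive projection on the unitization \cite[Theorem 2.3]{BNjp}.
\item[(F3)] The quotient of an operator algebra by a closed two-sided ideal is isometrically isomorphic to an operator algebra \cite[Proposition 2.3.4]{BLM}.
\item[(F4)] (Cartan's uniqueness theorem, see e.g.\ \cite{Up}.) A holomorphic map of an open ball about $0$ in a Banach space into itself, which fixes $0$ and has derivative $I$ there, is the identity.
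\item[(F5)] A functional of norm $1$ on a unital $C^*$-algebra has the form $\langle\pi(\cdot)\xi,\eta\rangle$ for a unital $*$-representation $\pi$ and unit vectors $\xi,\eta$.
\end{itemize}

\section{The range of a contractive projection}

\subsection{Holomorphic liftings}
The first lemma is a special case of a theorem of Harris on numerical ranges \cite{Har}. We include a short proof.

\begin{lemma}\label{harris}
Let $X$ be a Banach space, and let $h$ be a holomorphic map into $X$ defined on an open ball of radius greater than $1$ about $0$ in $X$. Suppose that $f(h(y))=0$ whenever $y\in X$, $f\in X^*$ and $\|y\|=\|f\|=f(y)=1$. Then $h=0$.
\end{lemma}

\begin{proof}
For such $y$ and $f$, the hypothesis applied to $\lambda y$ and $\bar\lambda f$ shows that $f(h(\lambda y))=0$ for $|\lambda|=1$, and hence for $|\lambda|\le1$. Fix a nonzero $\psi\in X^*$ and put $k(w)=w+\psi(w)^2h(w)$. Then $f(k(\lambda y))=\lambda$, so $\|k(w)\|\ge\|w\|$ on the unit ball. Since $k(0)=0$ and $k'(0)=I$, the map $k$ has a local holomorphic inverse on a small ball about $0$. By the last inequality this inverse maps that ball into itself, so it is the identity by (F4). Thus $\psi^2h$ vanishes near $0$, and $h=0$.
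\end{proof}

In the rest of this subsection $A\subset B(H)$ is a unital Jordan operator algebra, $P$ is a unital contractive projection on $A$, and $X=P(A)$. We fix $c,c'\in B(H)$ such that the map
\[
T(a)=ca+ac'
\]
takes $A$ into $A$.

\begin{lemma}\label{lift}
Let $\Psi$ be a holomorphic map into $A$ defined on an open ball of radius greater than $1$ about $0$ in $X$. Suppose that $\|\Psi(y)\|\le1$ and $P(\Psi(y))=y$ whenever $\|y\|\le1$. Then $P(T(\Psi(y)-y))=0$ for all $y$.
\end{lemma}

\begin{proof}
Let $y\in X$ and $f\in X^*$ satisfy $\|y\|=\|f\|=f(y)=1$. Extend $f\circ P$ to a functional of norm $1$ on $B(H)$, and write it as $\langle\pi(\cdot)\xi,\eta\rangle$ by (F5). A contraction $a$ at which this functional equals $1$ satisfies $\pi(a)\xi=\eta$ and $\pi(a)^*\eta=\xi$. Both $y$ and $\Psi(y)$ are such contractions. Hence $b=\Psi(y)-y$ satisfies $\pi(b)\xi=0$ and $\pi(b)^*\eta=0$, and so
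\[
f(P(T(b)))=\langle\pi(c)\pi(b)\xi,\eta\rangle+\langle\pi(c')\xi,\pi(b)^*\eta\rangle=0 .
\]
Now apply Lemma \ref{harris} to $h(y)=P(T(\Psi(y)-y))$.
\end{proof}

\begin{proposition}\label{key}
For all $x\in X$ and $n\ge0$ we have $P(T(x^n-P(x^n)))=0$.
\end{proposition}

\begin{proof}
Consider the mutually inverse automorphisms
\[
g_\pm(\lambda)=\frac{2\lambda\pm1}{2\pm\lambda}
\]
of the unit disk. Their Taylor series define holomorphic maps from the open ball of radius $2$ in $A$ into $A$. By von Neumann's inequality,
\begin{equation}\label{vn}
\|g_\pm(a)\|\le\max\{|g_\pm(\lambda)|:|\lambda|\le\|a\|\}.
\end{equation}
So the maps $G_\pm(x)=P(g_\pm(x))$ take the open unit ball of $X$ into itself. At a scalar $\lambda1$ the value of $G_\pm$ is $g_\pm(\lambda)1$, and its derivative is $g_\pm'(\lambda)I_X$. Hence $G_+\circ G_-$ and $G_-\circ G_+$ fix $0$ and have derivative $I_X$ there. By (F4), $G_+$ and $G_-$ are mutually inverse on the open unit ball of $X$.

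Put $\Psi(y)=g_+(G_-(y))$. By \eqref{vn}, $\Psi$ is holomorphic on a ball of radius greater than $1$ in $X$, and $\|\Psi(y)\|\le1$ if $\|y\|\le1$. Also $P(\Psi(y))=G_+(G_-(y))=y$ on the open unit ball, and by continuity on its closure. Lemma \ref{lift}, with $y=G_+(x)$, now gives
\[
P\bigl(T\bigl(g_+(x)-P(g_+(x))\bigr)\bigr)=0,\qquad x\in X,\ \|x\|<1 .
\]
Replace $x$ by $\lambda x$ and compare coefficients of $\lambda^n$. Since no Taylor coefficient of $g_+$ is zero, the result follows.
\end{proof}

\subsection{The Jordan identity}
The next lemma is purely algebraic.

\begin{lemma}\label{jordan}
Let $P$ be a projection on a unital Jordan operator algebra $A$, with range $X$. Suppose that $P(\{a,b,x^n\})=P(\{a,b,P(x^n)\})$ for $a,b\in A$, $x\in X$ and $n=2,3$. Then $X$ is a Jordan algebra in the $P$-product, and $\{x,y,w\}_\bullet=P(\{x,y,w\})$ for $x,y,w\in X$.
\end{lemma}

\begin{proof}
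Taking $b=1$ gives $P(a\circ x^n)=P(a\circ P(x^n))$ for $n=2,3$. Polarizing the case $n=2$ gives $P(a\circ(x\circ y))=P(a\circ(x\bullet y))$ for $x,y\in X$. With \eqref{triple} this proves the last assertion.

Let $x,y\in X$ and $q=x\bullet x=P(x^2)$. Then $P(x^3)=P(x\circ x^2)=x\bullet q$, so
\[
\{y,x,q\}_\bullet=P(\{y,x,q\})=P(\{y,x,x^2\})=P(y\circ x^3)=y\bullet(x\bullet q).
\]
By definition the left side is $(y\bullet x)\bullet q+y\bullet(x\bullet q)-x\bullet(y\bullet q)$. Hence $(y\bullet x)\bullet q=x\bullet(y\bullet q)$, which is the Jordan identity.
\end{proof}

\begin{theorem}\label{main1}
Let $P$ be a unital contractive projection on a unital Jordan operator algebra $A$. More generally, let $P$ be a real positive contractive projection on an approximately unital Jordan operator algebra $A$. Put $X=P(A)$.
\begin{itemize}
\item[(1)] $X$ is a Jordan algebra in the $P$-product, and $\{x,y,w\}_\bullet=P(\{x,y,w\})$ for $x,y,w\in X$.
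\item[(2)] $P(\{a,b,x^n\})=P(\{a,b,P(x^n)\})$ for all $a,b\in A$, $x\in X$ and $n\ge1$.
\item[(3)] If $A$ is an associative operator algebra, then the identities \eqref{power} hold, indeed for all $n\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
By (F2) we may assume that $A$ and $P$ are unital. For (2) apply Proposition \ref{key} with $c=\frac12ab$ and $c'=\frac12ba$. For (3) apply it with $(c,c')=(a,0)$ and with $(c,c')=(0,a)$. Item (1) follows from (2) and Lemma \ref{jordan}.
\end{proof}

\section{Projections on associative operator algebras}

\subsection{Consequences of the power identities}
Let $P$ be a bounded unital projection on a unital operator algebra $B$, with range $X$. The sets
\[
\cL=\{b\in B:P(Bb)=0\},\qquad \cR=\{b\in B:P(bB)=0\}
\]
are respectively a closed left ideal and a closed right ideal, and both lie in the kernel of $P$. The power identities say that $x^2-P(x^2)$ and $x^3-P(x^3)$ belong to $\cL\cap\cR$ for all $x\in X$. If they hold, then Lemma \ref{jordan} applies, so that $X$ is a Jordan algebra.

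We write $B_x$ for the closed subalgebra of $B$ generated by $1$ and $x$. For $p\in B$ we define $W_p:X\to X$ by $W_pw=P(pwp)$.

\begin{lemma}\label{calc}
Suppose that $P$ satisfies the power identities. If $x\in X$ and $p,q\in B_x$, then:
\begin{itemize}
\item[(1)] $(q-P(q))p\in\cL$ and $p(q-P(q))\in\cR$.
\item[(2)] $W_pW_q=W_{pq}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $y,w\in X$ put $D(y,w)=yw-y\bullet w$. We have $D(y,y)\in\cL$. Also $D(y,y\bullet y)\in\cL$, since modulo $\cL$ we have $yP(y^2)\equiv y^3\equiv P(y^3)=y\bullet(y\bullet y)$. Polarizing these two relations gives
\begin{equation}\label{cyc}
\begin{gathered}
D(y,w)+D(w,y)\in\cL,\\
D(y,v\bullet w)+D(v,w\bullet y)+D(w,y\bullet v)\in\cL
\end{gathered}
\end{equation}
for $y,v,w\in X$.

Put $x_i=P(x^i)$. We show by induction on $m$ that $x^m-x_m$ and $x_ix_{m-i}-x_m$ lie in $\cL\cap\cR$ for $0\le i\le m$. This is trivial for $m\le1$. Let $m\ge2$. For $i,j<m$ the inductive hypothesis gives $P(x_ix_j)=P(x_ix^j)=P(x^{i+j})$. Hence $x_i\bullet x_j=x_{i+j}$ whenever $i+j\le m$. Let $\gamma_i$ be the class of $D(x_i,x_{m-i})=x_ix_{m-i}-x_m$ in $B/\cL$. By \eqref{cyc},
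\[
\gamma_i+\gamma_j=-\gamma_{m-i-j}=\gamma_{i+j},\qquad i+j\le m .
\]
Thus $\gamma_i=i\gamma_1$. Since $\gamma_m=0$, every $\gamma_i$ is zero. It follows that $x^m\equiv xx_{m-1}\equiv x_m$ modulo $\cL$. The argument for $\cR$ is symmetric, and the induction is complete.

Modulo $\cL$ we now have $(x^i-x_i)x^j\equiv x_{i+j}-x_ix_j\equiv0$. This and the symmetric statement give (1), by linearity and continuity.

In particular $p-P(p)\in\cL\cap\cR$, so $W_pw=P(P(p)wP(p))=U_{P(p)}w$ by Lemma \ref{jordan}. Since $x_i$ is the $i$th power of $x$ in the Jordan algebra $X$, item (2) follows from \eqref{UU} when $p$ and $q$ are polynomials in $x$. The general case follows by continuity.
\end{proof}

\subsection{When the range is an operator algebra}
A map is \emph{$2$-contractive} if its entrywise action on $2\times2$ matrices is contractive. For completely contractive $P$, item (1) below is known (see \cite[Corollary 4.2.9]{BLM} and \cite{BNp}). Item (2) contains the $C^*$-algebra case of the Effros--St{\o}rmer theorem, where its hypothesis is automatic. We realize the range inside a quotient of the algebra that it generates, as in Prunaru's proof of the Choi--Effros theorem \cite{Pr}.

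\begin{theorem}\label{special}
Let $P$ be a unital contractive projection on a unital operator algebra $A$, with range $X$.
\begin{itemize}
\item[(1)] If $P$ is $2$-contractive, or if $A$ is commutative, then $X$ with the product $P(xy)$ is isometrically isomorphic to an operator algebra.
\item[(2)] If $P(a\circ x)=P(P(a)\circ x)$ for all $a\in A$ and $x\in X$, then $X$ with the $P$-product is isometrically isomorphic to a Jordan operator algebra.
\end{itemize}
\end{theorem}

\begin{proof}
Let $C$ be the closed subalgebra generated by $X$, and let $\cL,\cR\subset A$ be as above. The power identities hold by Theorem \ref{main1}.

(1) We claim that $xy-P(xy)\in\cL\cap\cR$ for $x,y\in X$. If $A$ is commutative this follows by polarization. If $P$ is $2$-contractive, apply Theorem \ref{main1} (3) to the induced projection on $M_2(A)$, and note that
\[
\begin{bmatrix}0&x\\y&0\end{bmatrix}^2=\begin{bmatrix}xy&0\\0&yx\end{bmatrix}.
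\]
This proves the claim.

If $a-P(a)\in\cL$ and $x\in X$, then $xa\equiv xP(a)\equiv P(xP(a))=P(xa)$ modulo $\cL$. By induction on the length of a word, $a-P(a)\in\cL$ for all $a\in C$. Similarly $a-P(a)\in\cR$. So $P(ab)=P(P(a)P(b))$ for $a,b\in C$. Thus $P$ is a contractive homomorphism from $C$ onto $X$ with the product $P(xy)$. The inclusion of $X$ in $C$ is an isometric right inverse, so $X\cong C/(C\cap\ker P)$ isometrically. Now use (F3).

(2) If $\ell\in\cL$, $x\in X$ and $b\in A$, then
\[
P(b\ell x)=2P((b\ell)\circ x)-P(xb\ell)=2P(P(b\ell)\circ x)=0 .
\]
So $\cL X\subset\cL$, and $J=\cL\cap C$ is a closed two-sided ideal of $C$. The canonical map $X\to C/J$ is isometric, since $\|x\|=\|P(x+\ell)\|\le\|x+\ell\|$ for $\ell\in J$. It is a Jordan homomorphism, since $x^2-x\bullet x\in J$. Again use (F3).
\end{proof}

\section{A characterization of unital contractive projections}

A norm $|\cdot|$ is \emph{$2$-uniformly convex} if there is $c>0$ with $|\frac12(z+z')|\le1-c|z-z'|^2$ for all unit vectors $z,z'$. Hilbert space norms have this property. It implies that for unit vectors $z,z'$ and a functional $\varphi$ of norm $1$ with $\varphi(z)=1$, we have
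\begin{equation}\label{uc}
1-\re\varphi(z')\ge c|z-z'|^2 .
\end{equation}

\begin{theorem}\label{main2}
Let $P$ be a bounded unital projection on a unital operator algebra $B$. Suppose that $X=P(B)$ has an equivalent $2$-uniformly convex norm, as is the case if $X$ is finite dimensional. The following are equivalent:
\begin{itemize}
\item[(i)] $P$ satisfies the power identities.
\item[(ii)] There is a bicontinuous algebra isomorphism $\theta$ from $B$ onto a unital operator algebra $A$ such that $\theta P\theta^{-1}$ is contractive on $A$.
\end{itemize}
If these hold, then $\theta$ and $\theta^{-1}$ may be chosen completely bounded.
\end{theorem}

That (ii) implies (i) is Theorem \ref{main1} (3). In the rest of the section we assume (i).

The plan is as follows. By (F1) it is enough to make $P$ real positive. We prescribe a family of elements $h(z)$ of $X$, which together with scalars will generate the real positive cone of $X$. For each $z$ we build a representation of $B$ with a positive vector functional which factors through $P$ and whose real part vanishes at $h(z)$. The difficulty is to keep every other $h(z')$ real positive in this representation. There is no room for error on the circle $z'=\mu z$, $|\mu|=1$, and there the power identities give exact equalities. Away from that circle, convexity absorbs the errors.

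\subsection{Preliminaries}

\begin{lemma}\label{real}
For $\chi\in B^*$ there are a unital completely contractive representation $\pi$ of $B$ on a Hilbert space $K$, and $v_0,w_0\in K$ with $\|v_0\|\le1$ and $\|w_0\|\le\|\chi\|$, such that $\chi=\langle\pi(\cdot)v_0,w_0\rangle$ and
\[
\chi(Bb)=0\ \Rightarrow\ \pi(b)v_0=0,\qquad \chi(bB)=0\ \Rightarrow\ \pi(b)^*w_0=0 .
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem and (F5), we may write $\chi=\langle\pi_1(\cdot)v_1,w_1\rangle$, where $\pi_1$ is the restriction to $B$ of a unital $*$-representation, $\|v_1\|\le1$ and $\|w_1\|\le\|\chi\|$. Let $K_1$ be the closure of $\pi_1(B)v_1$, and let $K_2=\{v\in K_1:\pi_1(B)v\perp w_1\}$. Both subspaces are invariant, so the compression $\pi$ of $\pi_1$ to $K=K_1\ominus K_2$ is a representation. Let $v_0,w_0$ be the orthogonal projections of $v_1,w_1$ onto $K$. Since $w_1\perp K_2$ we have $\chi=\langle\pi(\cdot)v_0,w_0\rangle$. If $\chi(Bb)=0$, then $\pi_1(b)v_1\in K_2$, so $\pi(b)v_0=0$. If $\chi(bB)=0$, then $\pi(b)^*w_0$ is orthogonal to the dense subspace $\pi(B)v_0$.
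\end{proof}

This disposes of the case $X=\Cdb1$. There $P=\chi(\cdot)1$ and $\langle v_0,w_0\rangle=1$. Give $K$ an equivalent inner product in which $v_0$ is a unit vector orthogonal to the kernel of $\langle\cdot,w_0\rangle$. Then $\chi$ is a vector state, and $\theta(b)=b\oplus\pi(b)$ is as required.

So suppose that $X\ne\Cdb1$. Fix an equivalent $2$-uniformly convex norm $|\cdot|$ on $X$, and $\tau\in X^*$ with $\tau(1)=1$. Let $X_0=\ker\tau$, normed by $|\cdot|$, and let $S$ be its unit sphere. The original norm of $B$ is still written $\|\cdot\|$.

Below $\eps>0$ is a small parameter. \emph{The constants implicit in $O(\cdot)$, and the smallness required of $\eps$, depend only on $B$, $P$, $\tau$ and $|\cdot|$.} For $y\in X_0$ with $|y|\le2$ put
\begin{equation}\label{hdef}
h(y)=P((1+\eps y)^{-1})-\tfrac12=\tfrac12-\eps y+\eps^2e(y),
\end{equation}
where $e(y)=P(y^2(1+\eps y)^{-1})$. Note that $e(0)=0$, and that $e$ has Lipschitz constant $O(1)$.

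\begin{lemma}\label{onto}
Every $x\in X$ has the form $\kappa h(z)+\lambda1$ with $z\in S$, $\kappa\ge0$ and $\lambda\in\Cdb$.
\end{lemma}

\begin{proof}
Let $Q(w)=w-\tau(w)1$. We may assume that $Q(x)\ne0$, and we put $y_1=-Q(x)/|Q(x)|$. For $0\le\sigma\le\frac32$ the map $y\mapsto\sigma y_1+\eps Q(e(y))$ takes the closed ball of radius $2$ in $X_0$ into itself, with Lipschitz constant at most $\frac12$. Its fixed point depends continuously on $\sigma$. It is $0$ for $\sigma=0$, and has norm greater than $1$ for $\sigma=\frac32$. So for some $\sigma>0$ the fixed point is an element $z\in S$. By \eqref{hdef}, $Q(h(z))=-\eps\sigma y_1$, which is a positive multiple of $Q(x)$.
\end{proof}

\subsection{A family of representations}
Fix $z\in S$ and put $t=\eps z$. Choose $\varphi\in X_0^*$ of norm $1$ with $\varphi(z)=1$. Write $P(z^2)=\beta1+y_0$ with $y_0\in X_0$. By the contraction principle the equation
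\[
\bar\alpha=\eps^2\beta\alpha+\eps\varphi(y_0)
\]
has a unique solution $\alpha\in\Cdb$, and $\alpha=O(\eps)$. Define $f\in X^*$ by $f(\lambda1+\eps y)=\lambda\alpha+\varphi(y)$ for $y\in X_0$. Then $\|f\|=O(\eps^{-1})$, and
\begin{equation}\label{fval}
f(1)=\alpha,\qquad f(t)=1,\qquad f(P(t^2))=\bar\alpha .
\end{equation}

Apply Lemma \ref{real} to the functional $\chi_z=f\circ W_{1+t}\circ P$, obtaining $\pi_z,K,v_0,w_0$. We write $\langle\cdot,\cdot\rangle_0$ and $\|\cdot\|_0$ for the inner product and norm of $K$, and often write $bv$ for $\pi_z(b)v$. Since $\chi_z$ factors through $P$,
\begin{equation}\label{kill}
\cL v_0=0,\qquad \langle\cR K,w_0\rangle_0=0 .
\end{equation}
Define two vectors in $K$ and two functionals on $K$ by
\[
\xi=(1+t)^{-1}v_0,\quad \eta=t\xi,\qquad
\eta^\sharp(v)=\langle(1+t)^{-1}v,w_0\rangle_0,\quad \xi^\sharp(v)=\eta^\sharp(tv).
\]
They satisfy
\begin{equation}\label{sizes}
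\begin{gathered}
\|\xi\|_0=O(1),\qquad \|\eta\|_0=O(\eps),\\
\xi^\sharp(v)=O(\|v\|_0),\qquad \eta^\sharp(v)=O(\eps^{-1}\|v\|_0).
\end{gathered}
\end{equation}
For $b\in B$ put $F(b)=\eta^\sharp(b\xi)=\chi_z((1+t)^{-1}b(1+t)^{-1})$. By Lemma \ref{calc} (2),
\begin{equation}\label{Fp}
F(pwp)=f(W_{1+t}W_{(1+t)^{-1}p}\,w)=f(W_pw),\qquad p\in B_t,\ w\in X .
\end{equation}
In particular $F$ extends $f$, and $F(t^2)=f(W_t1)=\bar\alpha$. So by \eqref{fval},
\[
\xi^\sharp(\xi)=\eta^\sharp(\eta)=1,\qquad \eta^\sharp(\xi)=\alpha,\qquad \xi^\sharp(\eta)=\bar\alpha .
\]
Since $|\alpha|\le\frac12$, every $v\in K$ is uniquely of the form $v=a\xi+a'\eta+v'$, with $a,a'\in\Cdb$ and $\xi^\sharp(v')=\eta^\sharp(v')=0$. Define a new Hilbert space norm on $K$ by
\[
\|v\|_z^2=|a|^2+|a'|^2+2\re(\alpha a\overline{a'})+\eps^{-1}\|v'\|_0^2 .
\]
For the corresponding inner product,
\[
\langle v,\xi\rangle_z=a+a'\bar\alpha=\xi^\sharp(v),\qquad
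\langle v,\eta\rangle_z=a\alpha+a'=\eta^\sharp(v).
\]
In particular $\xi$ and $\eta$ are unit vectors. Since $v_0=\xi+\eta$, we have $\langle v,v_0\rangle_z=\eta^\sharp((1+t)v)=\langle v,w_0\rangle_0$. Hence
\begin{equation}\label{state}
\chi_z(b)=\langle bv_0,v_0\rangle_z,\qquad b\in B,
\end{equation}
and $\chi_z(1)=2+2\re\alpha>0$. We write $K_z$ for $K$ with the new inner product, and use $\|\cdot\|_z$ also for the operator norm on $K_z$. Let $E$ be the rank one operator $Ev=\langle v,\xi\rangle_z\,\eta$.

\begin{lemma}\label{est}
For $v\in K$, $b\in B$ and $y\in X_0$ we have:
\begin{itemize}
\item[(1)] $\|v\|_0=O(\|v\|_z)$ and $\|v\|_z=O(\eps^{-1}\|v\|_0)$. Hence $\|\pi_z(b)\|_z=O(\eps^{-1}\|b\|)$.
\item[(2)] $\|\pi_z(\eps y)-\varphi(y)E\|_z=O(\eps^{1/2}|y|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v=a\xi+a'\eta+v'$ as above. Then
\[
a=\frac{\xi^\sharp(v)-\bar\alpha\,\eta^\sharp(v)}{1-|\alpha|^2},\qquad a'=\eta^\sharp(v)-a\alpha .
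\]
By \eqref{sizes}, both $a$ and $\|a'\eta\|_0$ are $O(\|v\|_0)$, and hence so is $\|v'\|_0$. Therefore
\begin{equation}\label{up}
\|v\|_z=O\bigl(|\eta^\sharp(v)|+\eps^{-1/2}\|v\|_0\bigr).
\end{equation}
On the other hand $v-\xi^\sharp(v)\xi=a'(\eta-\bar\alpha\xi)+v'$, where $a'=O(\|v\|_z)$ and $\|v'\|_0\le\eps^{1/2}\|v\|_z$. So
\begin{equation}\label{down}
\|v-\xi^\sharp(v)\xi\|_0=O(\eps^{1/2}\|v\|_z).
\end{equation}
These estimates and \eqref{sizes} give (1). Next,
\[
bv-F(b)Ev=\xi^\sharp(v)\bigl(b\xi-F(b)\eta\bigr)+b\bigl(v-\xi^\sharp(v)\xi\bigr).
\]
The vector $b\xi-F(b)\eta$ is annihilated by $\eta^\sharp$, and its original norm is $O(\|b\|)$. By \eqref{up} its new norm is $O(\eps^{-1/2}\|b\|)$. By \eqref{down} and (1), the second summand has new norm $O(\eps^{-1/2}\|b\|\|v\|_z)$. Thus $\|\pi_z(b)-F(b)E\|_z=O(\eps^{-1/2}\|b\|)$. Taking $b=\eps y$ gives (2).
\end{proof}

\subsection{Real positivity in these representations}

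\begin{lemma}\label{pos}
If $\eps$ is small enough, then for all $z,z'\in S$ the operator $\pi_z(h(z'))$ is real positive on $K_z$. Moreover $\re\chi_z(h(z))=0$.
\end{lemma}

\begin{proof}
We keep the notation above. Inner products without a subscript, adjoints, and estimates for vectors and operators refer to $K_z$.

First let $\mu$ be any scalar of modulus $1$. Put
\[
s=\mu t,\qquad q=(1+s)^{-1},\qquad \zeta=(1+s)\xi=\xi+\mu\eta,\qquad M=\pi_z(h(\mu z)).
\]
With $p=(1+s)(1+t)^{-1}\in B_t$, we have $\zeta=pv_0$ and
\begin{equation}\label{zeta}
\langle v,\zeta\rangle=\xi^\sharp(v)+\bar\mu\,\eta^\sharp(v)=\bar\mu\,\eta^\sharp((1+s)v)=\bar\mu\langle pv,w_0\rangle_0 .
\end{equation}
By Lemma \ref{calc} (1) and \eqref{kill}, it follows that $(q-P(q))\zeta=0$, and that $\langle(q-P(q))v,\zeta\rangle=0$ for all $v$. Since $h(\mu z)=P(q)-\frac12$, we obtain
\begin{align*}
M\zeta&=(q-\tfrac12)(1+s)\xi=\tfrac12(\xi-\mu\eta),\\
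\langle Mv,\zeta\rangle&=\bar\mu\,\eta^\sharp\bigl((1+s)(q-\tfrac12)v\bigr)
=\tfrac12\bigl(\bar\mu\,\eta^\sharp(v)-\xi^\sharp(v)\bigr)=-\langle v,M\zeta\rangle .
\end{align*}
Therefore
\begin{equation}\label{exact}
(\re M)\zeta=0 .
\end{equation}
For $\mu=1$ we have $\zeta=v_0$, so the last assertion follows from \eqref{state}.

Now let $z'\in S$, and choose $\mu$ so that $\varphi(z')=\mu\rho$ with $0\le\rho\le1$. Put $d=|z'-\mu z|$ and $M'=\pi_z(h(z'))$. The functional $\bar\mu\varphi$ has norm $1$, and takes the values $1$ at $\mu z$ and $\rho$ at $z'$. Using \eqref{uc} we get
\begin{equation}\label{gap}
cd^2\le1-\rho\le d .
\end{equation}
We estimate the entries of $\re M'$ with respect to $K_z=\Cdb\zeta\oplus\zeta^\perp$.

\emph{The entry on $\Cdb\zeta$.} Let $\delta=\eps(z'-\mu z)\in X$. In $B$ we have
\[
(1+\eps z')^{-1}=q-q\delta q+q\delta(1+\eps z')^{-1}\delta q .
\]
So $h(z')-h(\mu z)$ differs from $-W_q\delta$ by an element of norm $O(\eps^2d^2)$ in $B$. By Lemma \ref{est} (1), this element acts on $K_z$ with norm $O(\eps d^2)$. By \eqref{zeta}, \eqref{Fp} and Lemma \ref{calc} (2),
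\[
\langle(W_q\delta)\zeta,\zeta\rangle=\bar\mu F\bigl((1+s)(W_q\delta)(1+s)\bigr)
=\bar\mu f(W_{1+s}W_q\delta)=\bar\mu f(\delta)=\rho-1 .
\]
With \eqref{exact} and \eqref{gap} this gives, for small $\eps$,
\begin{equation}\label{e11}
\langle(\re M')\zeta,\zeta\rangle=1-\rho+O(\eps d^2)\ge\tfrac12cd^2 .
\end{equation}

\emph{The off-diagonal entry.} By \eqref{hdef}, $h(z')-h(\mu z)$ differs from $-\delta$ by an element of norm $O(\eps^2d)$ in $B$. So by Lemma \ref{est},
\[
M'-M=(1-\rho)\mu E+O(\eps^{1/2}d).
\]
Also
\[
\re(\mu E)\,\zeta=\tfrac12\bigl(\mu\langle\zeta,\xi\rangle\eta+\bar\mu\langle\zeta,\eta\rangle\xi\bigr)=\tfrac12\zeta+O(\eps).
\]
Using \eqref{exact} and $1-\rho\le d$, we conclude that
\begin{equation}\label{e12}
\langle(\re M')\zeta,v\rangle=O(\eps^{1/2}d\,\|v\|_z),\qquad v\perp\zeta .
\end{equation}

\emph{The entry on $\zeta^\perp$.} By \eqref{hdef} and Lemma \ref{est}, $M'=\frac12-\rho\mu E+O(\eps^{1/2})$. If $v\perp\zeta$, then $\langle v,\xi\rangle=-\bar\mu\langle v,\eta\rangle$, so $\langle\mu Ev,v\rangle=-|\langle v,\eta\rangle|^2\le0$. Hence, for small $\eps$,
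\begin{equation}\label{e22}
\langle(\re M')v,v\rangle\ge\tfrac14\|v\|_z^2,\qquad v\perp\zeta .
\end{equation}

By \eqref{e11}, \eqref{e12} and \eqref{e22}, there is a constant $C$, independent of $\eps,z,z'$, such that for $\lambda\in\Cdb$ and $v\perp\zeta$,
\[
\langle(\re M')(\lambda\zeta+v),\lambda\zeta+v\rangle\ge
\tfrac12cd^2|\lambda|^2-C\eps^{1/2}d\,|\lambda|\,\|v\|_z+\tfrac14\|v\|_z^2 .
\]
The right side is nonnegative once $C^2\eps\le c/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $\eps$ so small that the preceding lemmas hold, and that each $h(z)$, $z\in S$, is real positive in the original representation $B\subset B(H)$. The latter is possible since $\|h(z)-\frac12\|=O(\eps)$. Define
\[
\theta(b)=b\oplus\bigoplus_{z\in S}\pi_z(b)\quad\text{on}\quad H\oplus\bigoplus_{z\in S}K_z .
\]
By Lemma \ref{est} (1), each $\pi_z$ acting on $K_z$ is similar to a completely contractive representation, with a bound on the similarity which is independent of $z$. So $\theta$ is a completely bounded unital homomorphism. Its inverse on $A=\theta(B)$ is completely contractive, and so $A$ is closed. By Lemma \ref{pos}, $\theta(h(z))$ is real positive for every $z\in S$.

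Suppose that $\theta(b)$ is real positive. By Lemma \ref{onto} we may write $P(b)=\kappa h(z)+\lambda1$ with $z\in S$ and $\kappa\ge0$. By \eqref{state} and Lemma \ref{pos},
\[
0\le\re\chi_z(b)=\re\chi_z(P(b))=\chi_z(1)\re\lambda .
\]
So $\re\lambda\ge0$, and $\theta(P(b))$ is real positive. Thus $\theta P\theta^{-1}$ is unital and real positive, and it is contractive by (F1).
\end{proof}

\begin{remark}
The construction also shows that Theorem \ref{main1} fails for algebras with no approximate identity. Let $Y$ be any finite dimensional commutative nonassociative algebra, with multiplication $m:Y\otimes Y\to Y$. Let $B_0=Y\oplus(Y\otimes Y)$, with the associative product $(y,w)(y',w')=(0,y\otimes y')$. The projection $P_0(y,w)=(y+m(w),0)$ has range $Y$, and the $P_0$-product is $m$. Choose a Hilbert space norm $|\cdot|$ for which $P_0$ is orthogonal. Run the proof above with $B$ the unitization of $B_0$, $P$ the identity map, and $X_0=B_0$. For $z\in S$, the image under $\theta$ of $h(z)=\frac12(1-\eps z)(1+\eps z)^{-1}$ is real positive, so $\|\theta(\eps z)\|\le1$. Equality holds since $\pi_z(\eps z)\xi=\eta$. Thus $\eps^{-1}|\cdot|$ is an operator algebra norm on $B_0$, and $P_0$ is contractive for it.
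\end{remark}

\section{The Jordan algebras which occur as ranges}

By a \emph{Jordan Banach algebra} we mean a Banach space with a continuous product making it a Jordan algebra. Let $X$ be one, with product $\bullet$ and identity $1$. On the Banach space $V=X\oplus B(X)$ define, for $x\in X$, the operator
\[
u(x)(y,T)=\bigl(x\bullet y,\ TL_x+[L_y,L_x]\bigr),
\]
where the brackets denote the commutator. Let $v_0=(1,0)\in V$, and define $\Gamma:V\to X$ by $\Gamma(y,T)=y+T(1)$. Finally put
\[
P(b)=u(\Gamma(bv_0)),\qquad b\in B(V).
\]

\begin{lemma}\label{model}
The map $u$ is a bicontinuous linear embedding of $X$ in $B(V)$, and $P$ is a bounded unital projection of $B(V)$ onto $u(X)$. It satisfies the power identities, and $P(u(x)u(w))=u(x\bullet w)$ for $x,w\in X$.
\end{lemma}

\begin{proof}
We have $u(1)=I_V$ and $u(x)v_0=(x,0)$, which gives the first assertions. A commutator $[L_w,L_x]$ annihilates $1$, so $\Gamma(u(x)u(w)v_0)=x\bullet w$. This is the last assertion.

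Let $x_j$ be the $j$th power of $x$ in $X$. Since $[L_{x_j},L_x]=0$, we have $u(x)(x_j,0)=(x_{j+1},0)$. Hence $u(x)^nv_0=u(x_n)v_0$. It follows that $P(u(x)^n)=u(x_n)$, and that $P(b\,u(x)^n)=P(b\,u(x_n))$ for all $b\in B(V)$.

For the identities on the other side, note that $\Gamma u(w)(y,T)=w\bullet y+T(w)$. Therefore
\begin{align*}
\Gamma u(w)u(x)(y,T)&=w\bullet(x\bullet y)+T(x\bullet w)+y\bullet(x\bullet w)-x\bullet(y\bullet w)\\
&=\Gamma u(w\bullet x)(y,T)+[L_w,L_x]y .
\end{align*}
Taking $w=x_j$ gives $\Gamma u(x_j)u(x)=\Gamma u(x_{j+1})$. Hence $\Gamma u(x)^n=\Gamma u(x_n)$, and $P(u(x)^nb)=P(u(x_n)b)$ for all $b\in B(V)$.
\end{proof}

\begin{theorem}\label{main3}
Let $X$ be a Jordan Banach algebra with identity, which is isomorphic as a Banach space to a Hilbert space. Then there is a unital contractive projection on a unital associative operator algebra $A$ whose range, with the projected Jordan product, is bicontinuously isomorphic to $X$. If $\dim X=n<\infty$, then $A$ may be chosen similar to a $C^*$-algebra isomorphic to $M_{n+n^2}$.
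\end{theorem}

\begin{proof}
If $\dim X=n$, apply Theorem \ref{main2} to $B=B(V)\cong M_{n+n^2}$ and the projection of Lemma \ref{model}. The resulting representation $\theta$ of $M_{n+n^2}$ is similar to a $*$-representation, as one sees by averaging the inner product over the unitary group.

In general, let $B$ be the set of operators on $V$ of the form
\[
b(y,T)=(ay,\ Ta'+k(y)),\qquad a,a'\in B(X),\quad k\in B(X,B(X)).
\]
This is a closed unital subalgebra of $B(V)$ which contains $u(X)$, and $\|b\|$ is equivalent to $\|a\|+\|a'\|+\|k\|$. For $f\in X^*$ with $\|f\|\le1$, let $b$ act on $X\oplus X^*$ by
\[
b_f(y,\psi)=(ay,\ \psi\circ a'+f\circ k(y)).
\]
Each map $b\mapsto b_f$ is a unital homomorphism, and $\sup_f\|b_f\|$ is also equivalent to $\|a\|+\|a'\|+\|k\|$. Give $X\oplus X^*$ an equivalent Hilbert space norm. Then $b\mapsto\bigoplus_fb_f$ identifies $B$ bicontinuously with a unital operator algebra. Now apply Theorem \ref{main2} to the restriction of $P$ to $B$.
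\end{proof}

Theorems \ref{main1} and \ref{main3} together determine the finite dimensional ranges up to isomorphism.

\begin{corollary}\label{class}
For a nonzero finite dimensional nonassociative algebra $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a Jordan algebra with identity.
\item[(ii)] $X$ is isomorphic to the range, with the $P$-product, of a unital contractive projection $P$ on a unital Jordan operator algebra.
\item[(iii)] As in {\rm(ii)}, but on a finite dimensional associative operator algebra.
\end{itemize}
\end{corollary}

\begin{corollary}\label{albert}
There is a unital contractive projection $P$ on a finite dimensional unital operator algebra whose range, with the $P$-product, is not isomorphic to any Jordan operator algebra, nor to any quotient of one, even algebraically.
\end{corollary}

\begin{proof}
Let $X$ be the complex Albert algebra, the complexification of the hermitian $3\times3$ matrices over the octonions. It is a $27$-dimensional Jordan algebra with identity. By the theorem of Albert and Paige \cite{AP}, it is not a homomorphic image of a Jordan subalgebra of an associative algebra. Now apply Corollary \ref{class}.
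\end{proof}

\begin{remark}
Corollary \ref{albert} shows that the hypotheses of Theorem \ref{special} cannot be dropped. In particular, for unital projections on operator algebras, contractivity on $2\times2$ matrices makes the range an operator algebra, whereas contractivity alone forces no polynomial identity on the $P$-product beyond those of all Jordan algebras. Indeed a nonzero element of a free Jordan algebra survives in a finite dimensional nilpotent quotient, and Corollary \ref{class} applies to the unitization of that quotient.
\end{remark}

We close with three questions which our methods leave open.

\begin{enumerate}
\item[(1)] The algebra in Corollary \ref{albert} is finite dimensional, but it acts on an infinite dimensional Hilbert space. If $A$ is a unital subalgebra of $M_n$ with the usual norm, is the range of a unital contractive projection on $A$ always a Jordan operator algebra?
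\item[(2)] Does Theorem \ref{special} (2) hold when $A$ is only a Jordan operator algebra?
\item[(3)] How far can the convexity hypothesis in Theorem \ref{main2} be weakened?
\end{enumerate}

\end{document}
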